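# On the leading logarithmic term of integrals for the general function of an ideal

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study integrals of a holomorphic form over the vanishing cycles of a general element of an arbitrary ideal of finite colength. A resolution of the ideal bounds the leading exponent and the power of the logarithm. We prove that both bounds are attained under a condition on one projective variety. For instance, it suffices that this variety is not covered by lines and that twice the exponent is not an integer. As a consequence, we determine the minimal exponent and its multiplicity for every non-degenerate element of the square, or of a higher power, of such an ideal.

## 0 Basic notions and the problem

Let $\mathfrak m\subset\mathcal O=\mathcal O_{\mathbb C^n,0}$ be the maximal ideal, $n\ge2$. Put $\mathbb N^+=\{1,2,\dots\}$ and $|\varphi|^2=i^{n^2}\varphi\wedge\bar\varphi$ for an $n$-form $\varphi$.

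### 0.1 The expansion of a holomorphic form

Let $f\in\mathfrak m^2$ have an isolated critical point. Let $H$ be the cohomology of the Milnor fibre in degree $n-1$. We write $\exp(-2\pi iN)$, with $N$ nilpotent, for the unipotent part of the monodromy, and $H_\alpha$ for the generalized eigenspace of $e^{-2\pi i\alpha}$. By [Mal], each $\varphi\in\Omega^n_0$ has an expansion

$$\Big[\frac{\varphi}{df}\Big|_{f=t}\Big]=\sum_{\alpha>-1}\ \sum_{k\ge0}t^\alpha\frac{(\ln t)^k}{k!}N^kA_\alpha(\varphi),\qquad A_\alpha(\varphi)\in H_\alpha .$$

These sections form a lattice of full rank. Hence, for large $\alpha$, every element of $H_\alpha$ is of the form $A_\alpha(\varphi)$.

The *leading pair* $(\alpha,k)(\varphi)$ consists of the least $\alpha$ with $A_\alpha(\varphi)\neq0$ and the largest $k$ with $N^kA_\alpha(\varphi)\ne0$. If the section is zero, we put $\alpha=\infty$. We write $(\alpha,k)\ge(\alpha',k')$ if $\alpha>\alpha'$, or if $\alpha=\alpha'$ and $k\le k'$. The *minimal exponent* of $f$ is $\tilde\alpha(f)=1+\min_\varphi\alpha(\varphi)$.

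### 0.2 Barlet's Hermitian form

Let $\sigma\ge0$ be a cut-off function with small support, equal to $1$ near $0$. We use the following theorem of Barlet ([Ba 1], [Ba 2]; see also [Loe 1], [He, 0.2]).

There is a non-degenerate, monodromy invariant Hermitian form $h$ on $H$ with the following property. Up to a non-zero constant factor and modulo $\mathbb C[[t,\bar t]]$,

$$\int_{f=t}\sigma\,\frac{\varphi}{df}\wedge\overline{\frac{\varphi'}{df}}\ \sim\sum_{\alpha-\alpha'\in\mathbb Z}\ \sum_{k\ge0}h\big(N^kA_\alpha(\varphi),A_{\alpha'}(\varphi')\big)\,t^\alpha\bar t^{\alpha'}\frac{(\ln|t|^2)^{k+\varepsilon(\alpha)}}{(k+\varepsilon(\alpha))!}.$$

Here $\varepsilon(\alpha)=1$ for $\alpha\in\mathbb Z$, and $\varepsilon(\alpha)=0$ otherwise.

For $j\in\mathbb Z$ and $\operatorname{Re}s\gg0$ put

$$M(s)=\frac1{\Gamma(s+1)}\int\sigma\,|f|^{2s}\bar f^{-j}\,\varphi\wedge\bar\varphi' .\tag{0-1}$$

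**Lemma 0.1:** The function $M$ is meromorphic on $\mathbb C$. For $\alpha>-1$, its pole order at $-\alpha-1$ is $k+1$, where $k$ is maximal with $h(N^kA_\alpha(\varphi),A_{\alpha+j}(\varphi'))\ne0$. If there is no such $k$, there is no pole.

Proof: Integrate first over the fibres of $f$ and then over $\arg t$. Only the terms with $\alpha'=\alpha+j$ remain. The radial integral turns $(\ln|t|^2)^{k+\varepsilon(\alpha)}$ into a pole of order $k+\varepsilon(\alpha)+1$. The part in $\mathbb C[[t,\bar t]]$ gives simple poles at the negative integers. At these points the factor $1/\Gamma(s+1)$ lowers the order by one. ∎

### 0.3 The orders attached to an ideal

Let $\mathfrak a=(f_1,\dots,f_r)\subseteq\mathfrak m^2$ be any $\mathfrak m$-primary ideal. Fix a log resolution $\pi:Y\to X$ of $\mathfrak a$ over a small ball $X$, which is an isomorphism outside $0$. Let $E=\bigcup E_i$ be the exceptional divisor, and write $\mathfrak a\mathcal O_Y=\mathcal O_Y(-\sum m_iE_i)$. A *stratum* is a connected component of some $E_I=\bigcap_{i\in I}E_i$, $I\neq\emptyset$. The generators define a holomorphic map

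$$\psi=(f_1:\dots:f_r):Y\to\mathbb P^{r-1}.$$

For $y\in\mathbb C^r\setminus0$ put $f_y=\sum y_jf_j$. Its divisor on $Y$ is $\sum m_iE_i+S_y$, where $S_y$ is the inverse image of the hyperplane $y\cdot w=0$. We call $f_y$ *non-degenerate* if $S_y$ is smooth near $E$ and transversal to all strata. Then $f_y$ has an isolated critical point. Since any element of $\mathfrak a$ can be included among the generators, this notion applies to all elements of $\mathfrak a$.

Let $U$ be the set of $y$ for which $f_y$ is non-degenerate. By the theorems of Bertini, Remmert and Chow, its complement is a proper algebraic cone. Over $U$, the map $\pi$ is a simultaneous embedded resolution, so the Milnor number is constant. We say that a statement holds for *general* $y$ if it holds outside a nowhere dense analytic subset of $U$.

For $0\neq\varphi\in\Omega_0^n$ put

$$\nu_i=1+\operatorname{ord}_{E_i}\pi^*\varphi,\qquad v=v(\varphi)=\min_i\frac{\nu_i}{m_i},\qquad J=\{i\mid\nu_i=vm_i\}.$$

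Thus $v$ is the jumping number at which $\varphi$ leaves the multiplier ideals of $\mathfrak a$. In particular, $v(dx)=\operatorname{lct}(\mathfrak a)$ for $dx=dx_1\wedge\dots\wedge dx_n$.

In a chart where $E$ is given by $\prod_{i\in I}z_i=0$, we write

$$\pi^*\varphi=\varphi_0\prod_{i\in I}z_i^{\nu_i-1}\,dz,\qquad (f_1,\dots,f_r)\circ\pi=u\prod_{i\in I}z_i^{m_i},\tag{0-2}$$

where the vector $u$ has no zeros. We make the following definitions.

- A stratum is *critical* if it is a component of some $E_{I'}$ with $I'\subseteq J$, and $\varphi_0$ does not vanish identically on it.
- The number $l=l(\varphi)$ is the largest codimension of a critical stratum, minus one.
- The *principal strata* are the critical strata of codimension $l+1$.
- The *leading variety* $\mathcal W(\varphi)\subseteq\mathbb P^{r-1}$ is the union of the images of the principal strata under $\psi$.

For a monomial ideal, $v$ is the Newton order, and $l$ is the number defined by faces of the Newton polyhedron in [He] (see 3.3).

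Let $W\subseteq\mathbb P^{r-1}$ be irreducible of dimension $d\ge1$. We say that $W$ *has $A_p$-sections* if, at a Zariski dense set of smooth points of $W$, some hyperplane section has a singularity

$$z_1^{p+1}+z_2^2+\dots+z_d^2=0 .$$

By convention, a point has $A_p$-sections for $p=1$ only. A variety without $A_1$-sections is dual defective, and hence covered by lines ([GKZ, Ch. 1]).

### 0.4 Content of this article

For non-degenerate $f_y$ we have the estimate

$$(\alpha,k)(\varphi)\ge(v-1,l)\tag{0-3}$$

(Prop. 1.2). For Newton polyhedra it is due to Vasil'ev [Vas]. The problem is to decide when equality holds. For $v<1$ equality follows from the positivity of a convergent integral. For $v>1$ that integral has to be continued analytically, and its value can be zero.

Most earlier work concerns Newton polyhedra. The minimal exponent and the spectrum were determined in [EL] and [Sa]. The non-vanishing of the leading coefficient of real integrals was studied in [DS] and [DNS]. Hennings [He] proves equality in (0-3) for forms supported in the interior of a multiple of one face, provided that their class in a graded Brieskorn module is not zero. Constructions of suitable cycles from the strata of a resolution are found in [Loe 2] and [Es].

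For an arbitrary ideal, the minimal exponent of a general element was studied by Mustață and Popa [MP]. It is at least $\operatorname{lct}(\mathfrak a)$, and it can be larger. Mustață [Mu] showed that equality holds if the $y_j$ are treated as additional variables.

Our main result, Th. 3.1, applies to every $\mathfrak m$-primary ideal $\mathfrak a\subseteq\mathfrak m^2$ and every form, and no cohomology class has to be computed:

*Suppose that a component of $\mathcal W(\varphi)$ of dimension $d$ has $A_p$-sections, and that $v-\frac{d-1}2-\frac1{p+1}\notin\mathbb N^+$. Then equality holds in (0-3) for general $y$.*

It has the following consequences.

- If equality fails for general $y$, then each component of $\mathcal W(\varphi)$ is covered by lines or has dimension $d$ with $v-d/2\in\mathbb N^+$ (Cor. 3.2).
- If $\mathfrak a=\mathfrak b^e$ with $e\ge3$, equality holds for general $y$, unless $\mathcal W(\varphi)$ is finite and $v$ is an integer (Th. 3.4).
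- If $\mathfrak a=\mathfrak b^e$ with $e\ge2$, every non-degenerate $f\in\mathfrak a$ has minimal exponent $\operatorname{lct}(\mathfrak b)/e$, with multiplicity $l(dx)+1$ (Th. 3.5).

Our condition is a sufficient one. Section 3.4 shows that it cannot simply be omitted, but we do not classify the remaining cases.

As in [He], we detect the leading term by a Laurent coefficient of (0-1). We do not evaluate this coefficient for a single function. Instead we show that, as a function of $y$, it is the Fourier transform of a positive measure on the cone over $\mathcal W(\varphi)$. If it vanished on $U$, this measure would satisfy a differential equation with constant coefficients. That is a local condition, and a single singular hyperplane section contradicts it.

The idea of viewing periods as Fourier transforms comes from the theory of hypergeometric and tautological systems ([GZK], [LSY]). Residual measures on strata appear in [CT].

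## 1 Meromorphic continuation on the resolution

### 1.1 The estimate

**Lemma 1.1:** Let $a_i,b_i$ be affine functions of complex parameters, with $a_i-b_i\in\mathbb Z$. Let $\kappa$ be smooth with fixed compact support in $z\in\mathbb C^n$, and entire in the parameters. Then

$$\prod_i\frac{1}{\Gamma(a_i+1)}\int\prod_iz_i^{a_i}\bar z_i^{b_i}\,\kappa\,dV,$$

where $i$ runs through some of the coordinates, extends from $\operatorname{Re}a_i\gg0$ to an entire function.

Proof: Integrating by parts $q$ times in each $z_i$ replaces $a_i$ by $a_i+q$ and $\kappa$ by $\prod_i(-\partial_{z_i})^q\kappa$. The new integral converges for $\operatorname{Re}(a_i+b_i)+q>-2$. ∎

We need one remark on (0-2). Suppose $|I\cap J|>l+1$. Then $\varphi_0$ vanishes on each $E_{I'}$ with $I'\subseteq I\cap J$ and $|I'|=l+2$. The ideal of the union of these coordinate subspaces is generated by square-free monomials, and we get

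$$\varphi_0=\sum_Kz_K\varphi_K,\qquad z_K=\prod_{i\in K}z_i,\tag{1-1}$$

where $K\subseteq I\cap J$ and $|(I\cap J)\setminus K|=l+1$. If $|I\cap J|\le l+1$, we use (1-1) with the single term $K=\emptyset$.

**Proposition 1.2:** The estimate (0-3) holds for every $y\in U$.

Proof: Pull (0-1) back to $Y$ and use a partition of unity. If the support of $\sigma$ is small, we can choose the charts so that $y\cdot u$ is either a unit or a coordinate $z_0$ different from the $z_i$, $i\in I$.

Insert (1-1) and apply Lemma 1.1. The exponent of $z_0$ is $s$, so its Gamma factor is the one already present in (0-1). For $i\in I$ the Gamma factor is $\Gamma(m_is+\nu_i+1)$ if $i\in K$, and $\Gamma(m_is+\nu_i)$ otherwise. These factors are holomorphic for $\operatorname{Re}s>-v$, and at most $l+1$ of them have a pole at $-v$. So, for all $\varphi'$ and $j$, the function $M$ is holomorphic for $\operatorname{Re}s>-v$ and has pole order at most $l+1$ at $-v$.

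Now suppose $N^kA_\alpha(\varphi)\ne0$. The form $h$ is non-degenerate on $H_\alpha$. By 0.1 there are $\varphi'$ and $j$ with $h(N^kA_\alpha(\varphi),A_{\alpha+j}(\varphi'))\ne0$. By Lemma 0.1, $M$ then has a pole of order at least $k+1$ at $-\alpha-1$. Hence $(\alpha,k)\ge(v-1,l)$. ∎

### 1.2 The residual measure

Put $\|f\|^2=\sum|f_j|^2$.

**Lemma 1.3:** There is a finite positive measure $\mu$ on $\mathcal W(\varphi)$ such that, for continuous $\kappa$ on $\mathbb P^{r-1}$,

$$\lim_{s\downarrow-v}(s+v)^{l+1}\int_Y\sigma\,(\kappa\circ\psi)\,\|f\|^{2s}|\varphi|^2=\int\kappa\,d\mu .$$

Each irreducible component $W$ of $\mathcal W(\varphi)$ has a smooth dense Zariski open subset $W^\circ$, disjoint from the other components, on which $\mu$ has a smooth, strictly positive density.

Proof: We work in a chart and expand $|\varphi_0|^2$ by (1-1). For $i\in J$, the measure $(s+v)|z_i|^{2(m_is+\nu_i-1)}dV(z_i)$ on a disc has bounded mass and tends to $(\pi/m_i)\delta_0$. For $i\notin J$, the factor $|z_i|^{2(m_is+\nu_i-1)}$ remains integrable at $s=-v$.

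In the term containing $z_K\bar z_{K'}$, the variables in $K\cup K'$ also give integrable factors. So this term can have a non-zero limit only if $K=K'$ and $I'=(I\cap J)\setminus K$ has $l+1$ elements. On $E_{I'}$ we have $\varphi_0=z_K\varphi_K$. Up to a positive constant, the limit is the measure

$$\|u\|^{-2v}\,|\varphi_K|^2\prod_{i\in I\setminus J}|z_i|^{2(\nu_i-vm_i-1)}\,dV\quad\text{on }E_{I'} .\tag{1-2}$$

It is non-zero exactly on the principal strata. We let $\mu$ be the image under $\psi$ of the sum of these measures.

Remove from $W$ its singular locus, the other components, and the images of all strata whose image is a proper subset of $W$. Remove also the critical values of $\psi$ on all strata that map onto $W$. Over the remaining set, local coordinates of $W$ and the $z_i$ in (1-2) are part of a coordinate system on $E_{I'}$. So integration along the fibres gives a smooth density. It is positive wherever $\varphi_0$ does not vanish on the whole fibre in some principal stratum, and this is true on a dense Zariski open set. ∎

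### 1.3 The leading coefficient

For $y\in U$ consider

$$G_y(s,s')=\frac{(s+v)^{l+1}}{\Gamma(s'+1)}\int\sigma\,\|f\|^{2s}\Big(\frac{|f_y|}{\|f\|}\Big)^{2s'}|\varphi|^2 .$$

In a chart, the product of the two powers is $\prod_{i\in I}|z_i|^{2m_is}\,\|u\|^{2(s-s')}|y\cdot u|^{2s'}$. The proof of Prop. 1.2 therefore shows that $G_y$ is holomorphic for $\operatorname{Re}s>-v-\delta$ and all $s'$, with some $\delta>0$. It is also continuous in $y$, since the same charts can be used for nearby $y$, with $z_0=y\cdot u$ depending holomorphically on $y$.

We represent points of $\mathbb P^{r-1}$ by unit vectors $w$. Lemma 1.3 gives

$$G_y(-v,s')=\frac1{\Gamma(s'+1)}\int|y\cdot w|^{2s'}d\mu(w)\tag{1-3}$$

for $\operatorname{Re}s'>0$. By (1-2) and transversality, the integral converges for $\operatorname{Re}s'>-1$, and (1-3) remains true there. We define

$$c(y)=G_y(-v,-v).$$

**Lemma 1.4:** If $c(y)\ne0$, then equality holds in (0-3) for $f_y$.

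Proof: Up to a non-zero constant, $G_y(s,s)$ equals $(s+v)^{l+1}M(s)$, with $\varphi'=\varphi$ and $j=0$. So $M$ has a pole of order $l+1$ at $-v$. Lemma 0.1 gives $N^lA_{v-1}(\varphi)\neq0$, and Prop. 1.2 completes the proof. ∎

## 2 The leading coefficient as a Fourier transform

### 2.1 A differential equation

Write $\mathbf e(t)=\exp(i(t+\bar t))$. On $\mathbb C^r$, with coordinates $\xi$, we use the Fourier kernel $\mathbf e(y\cdot\xi)$. For $\operatorname{Re}s<0$ define a tempered distribution $\Lambda_s$ by

$$\langle\Lambda_s,\kappa\rangle=\int\!\!\int_{\mathbb C}\kappa(\tau w)\,|\tau|^{-2s-2}\,dV(\tau)\,d\mu(w).$$

It depends holomorphically on $s$. The distribution $\Lambda=\Lambda_{-v}$ is a positive measure on the cone over $\mathcal W(\varphi)$.

**Lemma 2.1:** On $U$ we have $\widehat\Lambda=\pi\,\Gamma(v)\,c$.

Proof: For $-1<\operatorname{Re}s<0$, the Fourier transform of $|\tau|^{-2s-2}$ on $\mathbb C$ is

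$$\eta\mapsto\pi\,\frac{\Gamma(-s)}{\Gamma(s+1)}\,|\eta|^{2s}.$$

By Fubini's theorem and (1-3), it follows that $\widehat{\Lambda_s}(y)=\pi\Gamma(-s)G_y(-v,s)$ on $U$ for these $s$. As distributions on $U$, both sides are holomorphic for $\operatorname{Re}s<0$. Now put $s=-v$. ∎

**Corollary 2.2:** If $c=0$ on $U$, there is a homogeneous polynomial $Q\ne0$ with

$$Q(\partial_{\xi_1},\dots,\partial_{\xi_r})\,\Lambda=0 .\tag{2-1}$$

Proof: Choose a homogeneous polynomial $Q_0\ne0$ that vanishes outside $U$. The distribution $\widehat\Lambda$ has finite order and is supported in $Q_0^{-1}(0)$. So it is annihilated by a power $Q$ of $Q_0$ ([Hö, Th. 2.3.3]). Under the Fourier transform, $\partial_{\xi_j}$ corresponds to multiplication by $-iy_j$. ∎

### 2.2 Testing the equation at one point

**Lemma 2.3:** Let $F=z_1^{p+1}+z_2^2+\dots+z_d^2$ and $a=\frac{d-1}2+\frac1{p+1}$. There is $C>0$ such that, for $\kappa\in C_c^\infty(\mathbb C^d)$,

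$$\int\mathbf e(\tau F)\,\kappa\,dV=\big(C\kappa(0)+o(1)\big)|\tau|^{-2a}\qquad(\tau\in\mathbb C,\ |\tau|\to\infty).$$

Proof: In one variable, and for $q\ge2$, we have

$$\int\mathbf e(\tau z^q)\kappa(z)\,dV=|\tau|^{-2/q}\int\mathbf e(z^q)\kappa(\tau^{-1/q}z)\,dV .$$

Repeated integration by parts outside the unit disc gives dominated convergence on the right, uniformly for $\kappa$ in a bounded set of test functions. The limit of the integral is $\kappa(0)$ times the oscillatory integral

$$\int\mathbf e(z^q)\,dV=\frac\pi q\,\frac{\Gamma(1/q)}{\Gamma(1-1/q)}>0 .$$

We apply this to each variable in turn. ∎

**Proposition 2.4:** Let $W$ be a component of $\mathcal W(\varphi)$ of dimension $d$ with $A_p$-sections, and put $a=\frac{d-1}2+\frac1{p+1}$. If (2-1) holds for some homogeneous $Q\ne0$, then $v-a\in\mathbb N^+$.

Proof: Choose $w_0\in W^\circ$ and $y_0$ such that the hyperplane $y_0\cdot w=0$ cuts $W$ in an $A_p$-singularity at $w_0$. If $d=0$, take any hyperplane through $w_0$. Choose $y_1$ with $y_1\cdot w_0\ne0$ and $Q(y_1)\neq0$, and put $\tau=y_1\cdot\xi$.

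Near $w_0$ we parametrize $W$ by vectors $w(z)$, $z\in\mathbb C^d$, normalized by $y_1\cdot w(z)=1$. We choose the coordinates so that $y_0\cdot w(z)$ is the function $F$ of Lemma 2.3. On the corresponding part of the cone we have

$$\xi=\tau w(z),\qquad y_0\cdot\xi=\tau F(z),\qquad d\Lambda=|\tau|^{2v-2}\rho(z)\,dV(\tau)\,dV(z),$$

where $\rho$ is smooth and positive by Lemma 1.3.

Let $\chi$ be a cut-off function on $\mathbb P^{r-1}$ with small support, equal to $1$ near $w_0$. For $\theta\in C_c^\infty(\mathbb C^*)$ and $T\to+\infty$, we test (2-1) against

$$\kappa_T(\xi)=\chi([\xi])\;\mathbf e(y_0\cdot\xi)\;\theta(\tau/T).$$

This function is smooth with compact support, so $\int Q(\partial_\xi)\kappa_T\,d\Lambda=0$.

Consider first the terms in which a derivative falls on $\chi$. Each is a sum of products of $\mathbf e(\tau F)$, a bounded function of $\tau$ supported where $|\tau|\asymp T$, and a fixed test function of $z$ vanishing near $0$. Since $F$ has no critical point other than $0$, these terms contribute $O(T^{-\infty})$.

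The remaining term is $\chi\,\mathbf e(\tau F)\,q(\partial_\tau)[\theta(\tau/T)]$, where $q(\zeta)=Q(iy_0+\zeta y_1)$. The polynomial $q$ is not zero, because its top coefficient is $Q(y_1)$. We obtain

$$\int|\tau|^{2v-2}\,I(\tau)\;q(\partial_\tau)[\theta(\tau/T)]\,dV(\tau)=O(T^{-\infty}),\qquad I(\tau)=\int\mathbf e(\tau F)\chi\rho\,dV .$$

By Lemma 2.3, $I(\tau)=(C'+o(1))|\tau|^{-2a}$ with $C'>0$. For $d=0$ this is trivially true, with $a=0$.

Let $q_m\zeta^m$ be the lowest non-zero term of $q$. After the substitution $\tau\mapsto T\tau$, the left side becomes

$$T^{2(v-a)-m}\Big(C'q_m\int|\tau|^{2(v-a-1)}\,\partial_\tau^m\theta\,dV+o(1)\Big).$$

So the last integral vanishes for all $\theta$. This means $\partial_\tau^m|\tau|^{2(v-a-1)}=0$ on $\mathbb C^*$, that is,

$$(v-a-1)(v-a-2)\cdots(v-a-m)=0 .$$

Hence $v-a\in\{1,\dots,m\}$. ∎

## 3 Application to the asymptotic expansions

### 3.1 Arbitrary ideals

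We use two results of Varchenko ([Va 1], [Va 2]; cf. [AGV, Part III]). In a holomorphic family with constant Milnor number, the coefficients $A_\alpha(\varphi)$ are holomorphic sections of the flat bundle formed by the spaces $H$. Moreover, the spectral pairs are constant in such a family.

**Theorem 3.1:** Let $\mathfrak a\subseteq\mathfrak m^2$ be an $\mathfrak m$-primary ideal and $0\ne\varphi\in\Omega^n_0$. Suppose that some irreducible component of $\mathcal W(\varphi)$, of dimension $d$, has $A_p$-sections, and that

$$v(\varphi)-\frac{d-1}2-\frac1{p+1}\notin\mathbb N^+ .$$

Then, for general $y$, the function $f_y$ satisfies

$$(\alpha,k)(\varphi)=\big(v(\varphi)-1,\ l(\varphi)\big).$$

Proof: By Prop. 2.4, no equation (2-1) holds. By Cor. 2.2, there is $y\in U$ with $c(y)\ne0$. By Lemma 1.4, the holomorphic section $N^lA_{v-1}(\varphi)$ is non-zero at this point. As $U$ is connected, its zero set is a nowhere dense analytic subset. Outside this subset, Prop. 1.2 gives the assertion. ∎

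**Corollary 3.2:** Equality holds in (0-3) for general $y$ if some component $W$ of $\mathcal W(\varphi)$ satisfies one of the following conditions:

1. $W$ is not covered by lines, and $v-\frac12\dim W\notin\mathbb N^+$.
2. $W$ has both $A_1$-sections and $A_2$-sections.

In either case, the monodromy of every non-degenerate $f_y$ has a Jordan block of size at least $l+1$ for the eigenvalue $e^{-2\pi iv}$.

Proof: In the first case $W$ has $A_1$-sections. In the second case the numbers to be tested for $p=1$ and $p=2$ differ by $1/6$, so they are not both integers. The conjugacy class of the monodromy is constant on $U$. ∎

In particular, suppose that the exceptional fibre $\psi(E)$ of the blow-up of $\mathfrak a$ contains no line. Then the corollary applies to every form with $2v\notin\mathbb Z$.

### 3.2 Powers of an ideal

Let $\mathfrak b=(g_1,\dots,g_q)$ be any $\mathfrak m$-primary ideal, let $e\ge2$, and assume

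$$\mathfrak b^e\subseteq\mathfrak a\subseteq\overline{\mathfrak b^e},\tag{3-1}$$

where the bar denotes integral closure. Then $\pi$ is also a log resolution of $\mathfrak b$. Let $\psi_0=(g_1:\dots:g_q)$.

**Lemma 3.3:** Every irreducible $W\subseteq\psi(E)$ has $A_1$-sections. If $e\ge3$ and $\dim W\ge1$, it also has $A_2$-sections. For each stratum $Z$ we have $\dim\psi(Z)=\dim\psi_0(Z)$.

Proof: Modulo $\mathfrak m\mathfrak a$, each form of degree $e$ in the $g_j$ is a linear combination of the $f_j$ with constant coefficients. Elements of $\mathfrak m\mathfrak a$, viewed as sections of $\mathfrak a\mathcal O_Y$, vanish on $E$. So a linear projection maps $\psi(E)$ onto the $e$-th Veronese image of $\psi_0(E)$. Its centre misses $\psi(E)$, because $\mathfrak b^e$ generates $\mathfrak a\mathcal O_Y$.

The projection is therefore finite on $\psi(E)$. At a general point of $W$ it is a local isomorphism onto the image of $W$. At a smooth point of that image, the forms of degree $e$ realize every $e$-jet. Finally, $A_1$ is determined by its $2$-jet, and $A_2$ by its $3$-jet. ∎

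Together with Th. 3.1 and Cor. 3.2, this proves the following.

**Theorem 3.4:** Assume (3-1) with $e\ge3$, and let $\varphi\ne0$. If $\dim\mathcal W(\varphi)\ge1$ or $v(\varphi)\notin\mathbb Z$, then equality holds in (0-3) for general $y$.

For the volume form there are no exceptions.

**Theorem 3.5:** Assume (3-1) with $e\ge2$, and let $f\in\mathfrak a$ be any non-degenerate function. Let $l+1$ be the largest number of components $E_i$ that compute $\operatorname{lct}(\mathfrak b)$ and have a common point. Then

$$\tilde\alpha(f)=\frac{\operatorname{lct}(\mathfrak b)}e,\qquad(\alpha,k)(dx)=(\tilde\alpha(f)-1,\ l).$$

The root $-\tilde\alpha(f)$ of the reduced Bernstein polynomial has multiplicity $l+1$.

Proof: For $\varphi=dx$ the function $\varphi_0$ is a unit. So $v=\operatorname{lct}(\mathfrak b)/e$ and $l=l(dx)$.

Let $W=\psi(Z)$ be a component of $\mathcal W(dx)$, of dimension $d$. By Lemma A.1 and Lemma 3.3, we have $\operatorname{lct}(\mathfrak b)\le d+1$. Hence $v-d/2\le1/2$, and Th. 3.1 applies with $p=1$. This gives the leading pair for general $y$.

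Every non-zero form in $\mathfrak m\Omega^n_0$ has order greater than $v$. By Prop. 1.2, for any $y\in U$, no exponent below $v-1$ occurs, and all coefficients $A_{v-1}(\varphi)$ are multiples of $A_{v-1}(dx)$. Thus $\tilde\alpha(f_y)=v$ for general $y$. Since the spectrum is constant, this holds for all $y\in U$.

The line $\mathbb CA_{v-1}(dx)$ is then the smallest non-zero step of the Hodge filtration of $H_{v-1}$ ([Va 1], [SS]). As $N$ has type $(-1,-1)$, this line is primitive. Hence $k(dx)$ is its weight minus the central weight. This number is determined by the spectral pairs, so it equals $l$ throughout $U$.

By [Mal 2], the reduced Bernstein polynomial is the minimal polynomial of $-\partial_tt$ on the saturated Brieskorn lattice modulo $t$. The part belonging to the exponent $v-1$ is spanned by the $N^kA_{v-1}(dx)$. This gives the multiplicity. ∎

### 3.3 Newton polyhedra

Let $\Delta$ be a convenient Newton polyhedron whose monomials lie in $\mathfrak m^2$. Let $\mathfrak a$ be the ideal they generate, and let $\pi$ be toric. We take supports of forms in the basis $dx/(x_1\cdots x_n)$. Then $v$ is the largest number with $\operatorname{supp}\varphi\subseteq v\Delta$.

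A stratum is critical exactly if $\operatorname{supp}\varphi$ meets $v\delta$, where $\delta$ is the face selected by the cone of the stratum. So $n-1-l$ is the least dimension of a compact face $\delta$ with this property. The components of $\mathcal W(\varphi)$ are the projective toric varieties of the sets $\delta\cap\mathbb Z^n$, for these faces of least dimension.

**Corollary 3.6:** Let $\delta$ be such a face, of dimension $d$. Vasil'ev's estimate is an equality for general coefficients in each of the following cases:

1. The set $\delta\cap\mathbb Z^n$ is not dual defective, and $v-d/2\notin\mathbb N^+$.
2. We have $d\ge1$, and $\delta$ contains a lattice translate of $3P$ for some $d$-dimensional lattice simplex $P$.

Proof: The first case is Th. 3.1 with $p=1$. In the second case, the edges of $P$ at one vertex give local coordinates on the torus. The hyperplane sections include all cubic polynomials in these coordinates, so Cor. 3.2 applies. ∎

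No condition is imposed here on the rest of the support of $\varphi$.

### 3.4 Examples

**(a)** Let $g_1,\dots,g_c$ be forms of degree $b\ge2$ in $n=bc$ variables that define a smooth complete intersection in $\mathbb P^{n-1}$. Put $\mathfrak b=(g_1,\dots,g_c)+\mathfrak m^{b+k}$ with $k\ge1$.

Blowing up the origin, and then $k$ times the remaining base locus, gives a chain of divisors $E_0,\dots,E_k$. They have log discrepancies $n+jc$, and $\operatorname{ord}_{E_j}\mathfrak b=b+j$. All the quotients equal $c$. By Th. 3.5, for every non-degenerate $f\in\mathfrak b^2$, the expansion of $dx$ begins with a non-zero term $t^{c/2-1}\ln t$.

**(b)** Let $\mathfrak a=\mathfrak m^2$, generated by the quadratic monomials, and let $\varphi=x_1dx$. Then $v=(n+1)/2$, and $\mathcal W(\varphi)$ is the Veronese variety of dimension $d=n-1$. So $v-d/2=1$. All integrals over the vanishing sphere are zero by symmetry. Thus the numerical condition in Th. 3.1 cannot be omitted, and Th. 3.4 fails for $e=2$.

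**(c)** Let $n=2$, $\mathfrak a=(x^5,x^2y^2,y^5)^3$ and $\varphi=x^5y^5\,dx\wedge dy$. Then $v=1$, $l=1$, and $\mathcal W(\varphi)$ is a point. For plane curves $N$ vanishes on $H_0$, so (0-3) is strict. Thus the exception in Th. 3.4 does occur.

## Appendix: A bound for the log canonical threshold

**Lemma A.1:** Let $\mathfrak b=(g_1,\dots,g_q)$ be $\mathfrak m$-primary, with log resolution $\pi$ as in 0.3. Let $Z$ be a component of $E_I$, where every $E_i$, $i\in I$, computes $\lambda=\operatorname{lct}(\mathfrak b)$. Then $\lambda\le d+1$, where $d=\dim\psi_0(Z)$.

Proof: Fix a small closed ball $B$ and a number $\lambda'<\lambda$. We apply the semicontinuity theorem [DK, Th. 0.2] to the functions $\log\|g-b\|$. It shows that $\int_B\|g-b\|^{-2\lambda'}dV$ is bounded for $b\in\mathbb C^q$ near $0$. Hence, uniformly in such $b$,

$$\operatorname{vol}\{x\in B\mid\|g(x)-b\|\le\eta\}\le C\eta^{2\lambda'} .\tag{A-1}$$

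Take a chart $(z_I,z')$ at a point of $Z$ that lies on no further $E_i$. Put $m=\sum_{i\in I}\operatorname{ord}_{E_i}\mathfrak b$. Let $R_\epsilon\subset B$ be the image of the set

$$\epsilon/2\le|z_i|\le\epsilon\quad(i\in I),\qquad|z'|\le1 .$$

Its volume is comparable to $\epsilon^{2\lambda m}$.

In this chart, $g\circ\pi$ is a monomial of degree $m$ in $z_I$ times a vector $u(z_I,z')$. The vector $u(0,z')$ lies in the cone over $\psi_0(Z)$, which is an algebraic variety of dimension $d+1$. So $g(R_\epsilon)$ lies within distance $O(\epsilon^{m+1})$ of the part of this cone of norm $O(\epsilon^m)$. It can therefore be covered by $O(\epsilon^{-2(d+1)})$ balls of radius $\epsilon^{m+1}$.

Now (A-1) gives

$$\epsilon^{2\lambda m}\le C'\,\epsilon^{2\lambda'(m+1)-2(d+1)} .$$

Letting $\epsilon\to0$ and then $\lambda'\to\lambda$, we obtain $\lambda\le d+1$. ∎

## References

[AGV] V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, *Singularities of Differentiable Maps II*, Birkhäuser, 1988.

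[Ba 1] D. Barlet, Développement asymptotique des fonctions obtenues par intégration sur les fibres, Invent. Math. 68 (1982).

[Ba 2] D. Barlet, Forme hermitienne canonique sur la cohomologie de la fibre de Milnor d'une hypersurface à singularité isolée, Invent. Math. 81 (1985).

[CT] A. Chambert-Loir, Yu. Tschinkel, Igusa integrals and volume asymptotics in analytic and adelic geometry, Confluentes Math. 2 (2010).

[DK] J.-P. Demailly, J. Kollár, Semi-continuity of complex singularity exponents and Kähler–Einstein metrics on Fano orbifolds, Ann. Sci. École Norm. Sup. 34 (2001).

[DNS] J. Denef, J. Nicaise, P. Sargos, Oscillating integrals and Newton polyhedra, J. Anal. Math. 95 (2005).

[DS] J. Denef, P. Sargos, Polyèdre de Newton et distribution $f_+^s$ II, Math. Ann. 293 (1992).

[EL] F. Ehlers, K.-C. Lo, Minimal characteristic exponent of the Gauss–Manin connection of isolated singular point and Newton polyhedron, Math. Ann. 259 (1982).

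[Es] A. Esterov, The monodromy conjecture for high order poles, and norms of residue antiderivatives, arXiv:2610.22111.

[GKZ] I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants*, Birkhäuser, 1994.

[GZK] I. M. Gelfand, A. V. Zelevinsky, M. M. Kapranov, Hypergeometric functions and toral manifolds, Funct. Anal. Appl. 23 (1989).

[He] A. Hennings, On the logarithmic terms in the asymptotic expansion of integrals, arXiv preprint, February 2026.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[Loe 1] F. Loeser, À propos de la forme hermitienne canonique d'une singularité isolée d'hypersurface, Bull. Soc. Math. France 114 (1986).

[Loe 2] F. Loeser, Fonctions d'Igusa $p$-adiques, polynômes de Bernstein, et polyèdres de Newton, J. Reine Angew. Math. 412 (1990).

[LSY] B. H. Lian, R. Song, S.-T. Yau, Periodic integrals and tautological systems, J. Eur. Math. Soc. 15 (2013).

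[Mal] B. Malgrange, Intégrales asymptotiques et monodromie, Ann. Sci. École Norm. Sup. 7 (1974).

[Mal 2] B. Malgrange, Le polynôme de Bernstein d'une singularité isolée, Lecture Notes in Math. 459, Springer, 1975.

[MP] M. Mustață, M. Popa, Hodge ideals and minimal exponents of ideals, Rev. Roumaine Math. Pures Appl. 65 (2020).

[Mu] M. Mustață, Bernstein–Sato polynomials for general ideals vs. principal ideals, Proc. Amer. Math. Soc. 150 (2022).

[Sa] M. Saito, Exponents and Newton polyhedra of isolated hypersurface singularities, Math. Ann. 281 (1988).

[SS] J. Scherk, J. H. M. Steenbrink, On the mixed Hodge structure on the cohomology of the Milnor fibre, Math. Ann. 271 (1985).

[Va 1] A. N. Varchenko, Asymptotic Hodge structure in the vanishing cohomology, Math. USSR Izv. 18 (1982).

[Va 2] A. N. Varchenko, The complex exponent of a singularity does not change along strata $\mu=\mathrm{const}$, Funct. Anal. Appl. 16 (1982).

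[Vas] V. A. Vasil'ev, Asymptotic behavior of exponential integrals in the complex domain, Funct. Anal. Appl. 13 (1979).
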